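\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\s{{\mathbb S}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\En{{\mathcal E}}
\def\Sing{\operatorname{Sing}}
\def\loc{{\rm loc}}

\begin{document}

\title{Regularity of stable extrinsic $k$-harmonic maps into spheres in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stable critical points $u:\Omega\subset\R^n\to\s^N$ of the extrinsic $k$-energy. For each order $k$ we find an integer $N_k$, independent of $n$, with the following property. If $N\ge N_k$, then $u$ belongs to $W^{k+1,2}_\loc$, satisfies a universal interior estimate, and is smooth outside a closed set of Hausdorff dimension strictly less than $n-2k-2$. The result holds in every dimension and applies to all minimizers. No monotonicity formula is used, and stationarity is a conclusion rather than a hypothesis. For general $k$, the singular set of a minimizer was only known to be $\mathcal H^{n-2k}$-null. An example shows that for large $k$ the codimension in our theorem cannot be raised above $2k+5$.
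\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{intro}

Fix integers $k\ge1$ and $n\ge 2k+1$, an open set $\Omega\subset\R^n$, and the unit sphere $\s^N\subset\R^{N+1}$. The \textit{extrinsic $k$-energy} of a map $u\in W^{k,2}_\loc(\Omega,\s^N)$ is
\[
E_k(u)=\int|\Delta^su|^2\,dx\quad(k=2s),\qquad\qquad E_k(u)=\int|\nabla\Delta^su|^2\,dx\quad(k=2s+1).
\]
When two maps are compared, the integrals are taken over a relatively compact set outside which the maps agree.

For $Z\in C_0^\infty(\Omega,\R^{N+1})$ put $u_t=(u+tZ)/|u+tZ|$. We call $u$ \textit{extrinsic $k$-harmonic} if $\frac{d}{dt}E_k(u_t)|_{t=0}=0$ for every $Z$, and \textit{stable} if moreover $\frac{d^2}{dt^2}E_k(u_t)|_{t=0}\ge0$ for every $Z$. An extrinsic $k$-harmonic map is \textit{stationary} if it is also critical under compactly supported deformations of the domain. A \textit{minimizer} is a map whose energy cannot be lowered by a compactly supported change. Minimizers are stable. We write $\Sing(u)$ for the set of points of $\Omega$ near which $u$ is not smooth.

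Stable maps can be singular. Fardoun, Montaldo and Ratto \cite{FMR} proved that the equator map $x\mapsto(x/|x|,0)$, from $B^n$ to $\s^n$, is minimizing when $n$ is at least a certain integer $n_k^*$, and unstable when $2k+1\le n<n_k^*$. The cases $n_1^*=7$ and $n_2^*=10$ are due to J\"ager and Kaul \cite{JK} and to Hong and Thompson \cite{HT}. These results concern one map. The general question behind them is how large the singular set of an arbitrary stable or minimizing map into a sphere can be, and this is the question we address.

For $k=1$, Schoen and Uhlenbeck \cite{SU1} showed that $\dim\Sing(u)\le n-3$ for minimizers, and they improved the bound for spherical targets in \cite{SU2}. The theory was extended to maps which are both stable and stationary in \cite{HW1,LW}, and it was completed by Li:

\begin{theorem}[\cite{Li}]\label{ThLi}
A stable stationary harmonic map from an $n$-dimensional domain into $\s^N$, $N\ge7$, satisfies $\dim\Sing(u)\le n-7$.
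\end{theorem}

For $k=2$, partial regularity of stationary maps into spheres goes back to \cite{CWY}, and Scheven \cite{Sch} proved that $\dim\Sing(u)\le n-5$ for minimizers. All of these results rest on a monotonicity formula, and the dimension bounds come from Federer's reduction argument.

Much less is known when $k\ge3$. Weak solutions are smooth in the critical dimension $n=2k$ \cite{GS,GSZ}. Above it, a monotonicity formula has been obtained for $k=3$ in a bounded range of dimensions \cite{Bl}, and the regularity criterion of \cite{AP} requires higher integrability as a hypothesis. To our knowledge, the best result valid for all $k$ and $n$ is due to Gastel. For spheres it reads as follows.

\begin{theorem}[\cite{Ga}]\label{ThGa}
If $u:\Omega\to\s^N$ is a minimizer of $E_k$ and $N\ge2k$, then $\mathcal H^{n-2k}(\Sing(u))=0$.
\end{theorem}

We show that stability alone gives more than two further dimensions.

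\begin{theorem}\label{main}
For every $k\ge1$ there is an integer $N_k$, depending only on $k$, with the following property. Let $u\in W^{k,2}_\loc(\Omega,\s^N)$ be a stable extrinsic $k$-harmonic map. Suppose either that $N\ge N_k$, or that $N$ is arbitrary and $u$ takes its values in an equator of $\s^N$. Then
\begin{itemize}
\item[{\rm(i)}] $u\in W^{k+1,2}_\loc(\Omega)$, and whenever $B_{4r}(x)\subset\Omega$,
\[
\sum_{j=1}^{k+1}\int_{B_r(x)}|\nabla^ju|^{(2k+2)/j}\le C\,r^{n-2k-2};
\]
\item[{\rm(ii)}] $\Sing(u)$ is empty if $n\le2k+2$, and otherwise
\[
\dim_{\mathcal H}\Sing(u)\le n-2k-2-\sigma .
\]
\end{itemize}
The constants $C$ and $\sigma>0$ depend only on $n$ and $k$.
\end{theorem}

Since $N_k$ does not depend on $n$, the theorem covers the setting $B^n\to\s^n$ of \cite{FMR} for all but finitely many $n$. The following consequence is immediate.

\begin{corollary}\label{cormin}
If $N\ge N_k$, then in every dimension $n$ every minimizer of $E_k$ with values in $\s^N$ is smooth outside a closed set of codimension greater than $2k+2$.
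\end{corollary}

Part (i) also shows that the usual hypothesis of stationarity is redundant.

\begin{corollary}\label{corstat}
Let $N\ge N_k$.
\begin{itemize}
\item[{\rm(i)}] Every stable extrinsic $k$-harmonic map $\Omega\to\s^N$ is stationary.
\item[{\rm(ii)}] Every sequence of such maps has a subsequence which converges strongly in $W^{k,2}_\loc$ to a stable extrinsic $k$-harmonic map.
\end{itemize}
In particular, for $N\ge\max(N_1,7)$ the conclusion of Theorem~\ref{ThLi} holds for all stable weakly harmonic maps $\Omega\to\s^N$.
\end{corollary}

The next example shows that for large $k$ the codimension in Theorem~\ref{main} is within three of the best possible one. It also shows that blow-ups of minimizers need not be homogeneous, so Federer's argument is not available in general.

\begin{proposition}\label{spiral}
Let $k\ge33$ and $n\ge2k+5$, and write $x=(x',x'')\in\R^{2k+5}\times\R^{n-2k-5}$. There is $\omega>0$ such that, for every $N\ge1$,
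\[
u(x)=\big(\cos(\omega\log|x'|),\ \sin(\omega\log|x'|),\ 0,\dots,0\big)
\]
is a minimizer of $E_k$ with values in $\s^N$.
\end{proposition}

\begin{remark}
Some condition on the target is necessary. For $k=1,2$ the map $x/|x|:\R^{2k+1}\to\s^{2k}$ is a minimizer \cite{BCL,HW2}, and it satisfies neither (i) nor (ii) of Theorem~\ref{main}. Our proof gives a computable but very large $N_k$. We determine neither the least admissible $N_k$ nor the optimal codimension.
\end{remark}

The proofs are in Section~\ref{proofs}. Write the equation as $(-\Delta)^ku=\lambda u$. We first deduce from stability that $u$ is a multiplier of $W^{k,2}$, with a bound independent of $n$, and that $(-\Delta)^k-\lambda$ is nonnegative up to an error $O(1/N)$. A difference quotient of $u$ is almost a null vector of this operator. The key observation is that the Cauchy--Schwarz inequality then controls the difference quotient of $\lambda$, with a small constant. One more derivative of $\lambda$ gives one more derivative of $u$, and the estimate closes.

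Several ingredients are classical. Summing the second variation over the coordinate directions of the target is as in \cite{SU2,HW1}. The identity we use to compare two maps into a sphere underlies the minimality proofs in \cite{HT,FMR}. The multiplier point of view is that of \cite{MS}. Theorem~\ref{main}(i) may be compared with the $L^4$ curvature estimate for stable minimal hypersurfaces \cite{SSY}, and with the gain of one derivative in higher order obstacle problems \cite{Fr}.

\section{Proofs of the results}\label{proofs}

The distinction between two kinds of constants is essential. The letter $c$ denotes constants which depend only on $k$, and $C$ denotes constants which depend only on $n$ and $k$. Neither depends on $N$. Balls $B_r$ are centred at the origin.

We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla^jf\|_{L^{2l/j}(B_1)}\le C\,\|f\|_{L^\infty(B_1)}^{1-j/l}\,\|f\|_{W^{l,2}(B_1)}^{j/l},\qquad 1\le j\le l\le k+1 .
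\end{equation}
It implies that $W^{k,2}_\loc\cap L^\infty$ is an algebra, and that products are continuous along uniformly bounded sequences which converge in $W^{k,2}_\loc$. Let $\A$ be the set of compactly supported elements of this algebra, with scalar, vector or matrix values.

Let $b(f,g)$ be the symmetric bilinear form associated with $E_k$. For $u\in W^{k,2}_\loc(\Omega,\s^N)$ and $f,g\in\A$ we set
\[
\lambda(g)=b(u,gu)\quad(g\text{ scalar}),\qquad\qquad q(f,g)=b(f,g)-\lambda(f\cdot g).
\]
We abbreviate $b(f)=b(f,f)$ and $q(f)=q(f,f)$. We begin with the only consequence of stability that will be needed.

\begin{proposition}\label{stab}
If $u$ is extrinsic $k$-harmonic, then
\begin{equation}\label{EL}
b(u,Z)=\lambda(u\cdot Z)\qquad\text{for all }Z\in\A .
\end{equation}
If $u$ is stable, then
\begin{equation}\label{H}
q(\varphi)\ge-\tau\,b(\varphi\,u\otimes u)\qquad\text{for all }\varphi\in C_0^\infty(\Omega,\R)
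\end{equation}
with $\tau=1/N$. If in addition $u$ takes values in an equator, then \eqref{H} holds with $\tau=0$.
\end{proposition}

\begin{proof}
Let $P=I-u\otimes u$. For smooth $Z$ we have $u_t=u+tPZ+t^2Z'+O(t^3)$ in $W^{k,2}\cap L^\infty$, with $Z'\in\A$. The first variation is $2b(u,PZ)$. This gives \eqref{EL} for smooth $Z$, and mollification extends it to $\A$.

Since $|u_t|=1$, we have $u\cdot Z'=-|PZ|^2/2$. Hence the second variation is $2b(PZ)+4b(u,Z')=2q(PZ)$. Take $Z=\varphi\mathbf v$ and sum over the vectors $\mathbf v$ of an orthonormal basis of $\R^{N+1}$. Since $|P|^2=N$ and $\operatorname{tr}(u\otimes u)=1$, we obtain
\[
0\le q(\varphi P)=(N-1)\,b(\varphi)+b(\varphi\,u\otimes u)-N\lambda(\varphi^2),
\]
and \eqref{H} follows. If $u$ is orthogonal to a unit vector $\mathbf v$, the choice $Z=\varphi\mathbf v$ gives $q(\varphi)\ge0$.
\end{proof}

To keep constants independent of $n$, we write the energy as an average of one-dimensional energies. Let $e$ be a standard Gaussian vector in $\R^n$, let $\E$ denote expectation, and put $\partial=e\cdot\nabla$. We have $\E(e\cdot\xi)^{2j}=\gamma_j|\xi|^{2j}$ with $\gamma_j=1\cdot3\cdots(2j-1)$. Therefore, if $f$ or $g$ has compact support,
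\[
b(f,g)=\gamma_k^{-1}\,\E\int\partial^kf\cdot\partial^kg\,dx .
\]
Define
\[
V_e=\max_{1\le j\le k}|\partial^ju|^{1/j},\qquad\qquad V=\big(\E V_e^{2k}\big)^{1/2k}.
\]
Up to factors $C$, the function $V$ is comparable to $\sum_{j=1}^k|\nabla^ju|^{1/j}$. So $V\in L^{2k}_\loc$ by \eqref{GN}.

A real polynomial $p(e)$ of degree at most $d$ satisfies $\|p\|_{L^r}\le(r-1)^{d/2}\|p\|_{L^2}$ for $r\ge2$, in every dimension \cite[Chapter V]{Ja}. With H\"older's inequality this gives, at almost every point,
\begin{equation}\label{hyp}
\E\big[V_e^{2i}|\partial^jf|^2\big]\le c\,V^{2i}\,\E|\partial^jf|^2\qquad(i+j\le k).
\end{equation}
The next lemma is proved at the end of the section.

\begin{lemma}\label{interp}
For every $e$ and every $\varphi\in C_0^\infty(\Omega,\R)$,
\[
\int V_e^{2k}\varphi^2\le c\int|\partial^ku|^2\varphi^2+c\int V_e^{2k-1}|\varphi\,\partial\varphi| .
\]
\end{lemma}

Fix cut-off functions $\eta\in C_0^\infty(B_2)$, $\zeta\in C_0^\infty(B_{5/2})$ and $\chi\in C_0^\infty(B_4)$, with values in $[0,1]$ and equal to $1$ on $B_1$, $B_2$ and $B_3$ respectively. For a large number $\mu=\mu(n,k)\ge1$, to be fixed below, put
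\[
\langle\xi\rangle=(\mu^2+|\xi|^2)^{1/2},\qquad\qquad\|f\|_j^2=\int\langle\xi\rangle^{2j}|\hat f|^2\,d\xi\quad(j\in\mathbb Z).
\]
For $0\le j\le k$, the quantity $\|f\|_j^2$ is comparable, up to factors $c$, to $\sum_{i\le j}\mu^{2(j-i)}\E\|\partial^if\|_{L^2}^2$. We take $\mu$ large enough that
\begin{equation}\label{zeta}
\|\zeta f\|_j\le c\|f\|_j\qquad(0\le j\le k).
\end{equation}

\begin{proposition}\label{mult}
There is $\tau_0=\tau_0(k)>0$ such that the following holds. Let $u$ satisfy \eqref{H} on $B_4$ with $\tau\le\tau_0$. Then, for $f,g\in\A$ supported in $B_3$ and $0\le j\le k$,
\begin{itemize}
\item[{\rm(i)}] $\|V^jf\|_{L^2}\le c\|f\|_j$;
\item[{\rm(ii)}] $\|fu\|_j\le c\|f\|_j$ for scalar $f$, and $\|u\cdot f\|_j\le c\|f\|_j$ for vector valued $f$;
\item[{\rm(iii)}] $|q(f,g)|\le c\|f\|_k\|g\|_k$ and $q(f)\ge-c\tau\|f\|_k^2$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $\varphi\in C_0^\infty(B_4,\R)$ put
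\[
a_j(\varphi)^2=\E\int V_e^{2j}|\partial^{k-j}\varphi|^2\qquad(0\le j\le k).
\]
By the Leibniz rule,
\begin{equation}\label{uu}
b(\varphi\,u\otimes u)\le c\sum_{j=0}^ka_j^2 .
\end{equation}
Now expand $\partial^ku\cdot\partial^k(\varphi^2u)$. Apart from $|\partial^ku|^2\varphi^2$, each term is a multiple of $(\partial^ku\cdot\partial^{k-l-m}u)\,\partial^l\varphi\,\partial^m\varphi$ with $l+m\ge1$. Such a term is bounded by the product of $V_e^{k-l}|\partial^l\varphi|$ and $V_e^{k-m}|\partial^m\varphi|$. Thus
\begin{equation}\label{lam}
\Big|\gamma_k\lambda(\varphi^2)-\E\int|\partial^ku|^2\varphi^2\Big|\le c\sum_{i+j<2k}a_ia_j .
\end{equation}
By \eqref{H} and \eqref{uu}, $\gamma_k\lambda(\varphi^2)\le a_0^2+c\tau\sum_ja_j^2$. Combining this with \eqref{lam} and Lemma~\ref{interp}, we find
\[
a_k^2\le c\sum_{i+j<2k}a_ia_j+c\tau a_k^2 .
\]
If $\tau_0$ is small, Young's inequality gives
\begin{equation}\label{top}
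a_k(\varphi)^2\le c\sum_{j<k}a_j(\varphi)^2 .
\end{equation}

\textbf{Step 2.} For $\varepsilon>0$ let $\Lambda$ be the Fourier multiplier with symbol $\langle\xi\rangle+\varepsilon|\xi|^n$. Let $K$ be the least constant such that
\[
\|(\chi V)^k\psi\|_{L^2}\le K^k\|\Lambda^k\psi\|_{L^2}
\]
for all Schwartz functions $\psi$. It is finite, because $(\chi V)^k\in L^2$ and $\|\Lambda^k\psi\|_{L^2}$ controls $\sup|\psi|$.

Recall the Heinz inequality \cite{Ka}. If $S,T$ are nonnegative self-adjoint operators, the domain of $T$ is contained in that of $S$, and $\|S\psi\|\le\|T\psi\|$ there, then $\|S^\theta\psi\|\le\|T^\theta\psi\|$ for $0\le\theta\le1$. In our case it gives
\begin{equation}\label{heinz}
\|(\chi V)^j\psi\|_{L^2}\le K^j\|\Lambda^j\psi\|_{L^2}\qquad(0\le j\le k).
\end{equation}
For $\varphi=\chi^k\psi$ we have
\[
|\partial^{k-j}\varphi|\le\chi^j\Big(|\partial^{k-j}\psi|+C|e|^{k-j}\sum_{i<k-j}|\nabla^i\psi|\Big).
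\]
Apply \eqref{hyp}, and then apply \eqref{heinz} to the derivatives of $\psi$. This yields
\[
a_j(\varphi)\le(c+C/\mu)\,K^j\|\Lambda^k\psi\|_{L^2}.
\]
We now fix $\mu$ so large that $C/\mu\le1$ here and \eqref{zeta} holds. Since $a_k(\varphi)=\|(\chi V)^k\psi\|_{L^2}$, inequality \eqref{top} and the minimality of $K$ give $K^{2k}\le c\sum_{j<k}K^{2j}$. Hence $K\le c$, uniformly in $\varepsilon$.

\textbf{Step 3.} Letting $\varepsilon\to0$ in \eqref{heinz} proves (i) for smooth scalar $f$. By (i) and \eqref{hyp},
\[
\E\int V_e^{2i}|\partial^{j-i}f|^2\le c\|f\|_j^2\qquad(0\le i\le j\le k).
\]
This extends to vector valued $f$ by summing over components, and (ii) follows from the Leibniz rule. In particular $a_j(f)\le c\|f\|_k$ for all $j$. So \eqref{lam} gives $|q(f)|\le c\|f\|_k^2$, while \eqref{H} and \eqref{uu} give $q(f)\ge-c\tau\|f\|_k^2$. Polarization and summation over components prove (iii). All the estimates pass to $\A$ by mollification.
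\end{proof}

We come to the central estimate.

\begin{proposition}\label{gain}
There is $\tau_1=\tau_1(k)\in(0,\tau_0]$ such that the following holds. If $u$ is extrinsic $k$-harmonic on $B_4$ and satisfies \eqref{H} with $\tau\le\tau_1$, then
\[
\int_{B_1}|\nabla^{k+1}u|^2\le C\,\En,\qquad\text{where}\quad\En=\sum_{j=1}^k\int_{B_3}|\nabla^ju|^2 .
\]
\end{proposition}

\begin{proof}
Let $\delta=\delta(k)\in(0,1)$ be a small number, to be fixed at the end. The constants $C$ may depend on $\delta$, but the constants $c$ will not. By Proposition~\ref{mult}(iii) we can choose $\tau_1$ so that $q(f)\ge-\delta\|f\|_k^2$ for all $f\in\A$ supported in $B_3$.

Let $\bar u$ be the mean of $u$ on $B_3$. Define a function $U$ and a distribution $\nu$ on $\R^n$ by
\[
U=\eta(u-\bar u),\qquad\qquad\nu(g)=\lambda(\eta g).
\]
By Proposition~\ref{mult}(ii), $|\lambda(g)|\le C\En^{1/2}\|g\|_k$ for $g$ supported in $B_3$. With Poincar\'e's inequality we get
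\begin{equation}\label{low}
\|U\|_k+\|\nu\|_{-k}\le C\En^{1/2}.
\end{equation}
The commutator of $(-\Delta)^k$ with $\eta$ has order $2k-1$, and its coefficients are supported in $B_2$. Therefore
\begin{equation}\label{comm}
|b(\eta f,Z)-b(f,\eta Z)|\le C\min\big\{\|f\|_{W^{k-1,2}(B_2)}\|Z\|_k,\ \|f\|_{W^{k,2}(B_2)}\|Z\|_{k-1}\big\}.
\end{equation}

\textbf{Step 1: differences of $\lambda$.} Write $D_hf=f(\cdot+h)-f$. We claim that, for all $h\in\R^n$,
\begin{equation}\label{key}
\|D_h\nu\|_{-k}\le c\sqrt\delta\,\|D_hU\|_k+C\rho,\qquad\text{where}\quad\rho=|h|\,\En^{1/2}.
\end{equation}
For $|h|\ge1/2$ this follows from \eqref{low}, so let $|h|<1/2$. Put
\[
v=u(\cdot+h),\qquad w=v-u,\qquad Y=\eta w,
\]
and let $\lambda'$, $q'$ be the forms associated with $v$. The conclusions of Proposition~\ref{mult} hold for both $u$ and $v$, for functions supported in $B_{5/2}$. Moreover $\|w\|_{W^{k-1,2}(B_2)}\le C\rho$, and by \eqref{EL}
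\begin{equation}\label{diff}
b(w,Z)=\lambda'(v\cdot Z)-\lambda(u\cdot Z).
\end{equation}

Since $|u|=|v|=1$, we have $v\cdot w=-u\cdot w=|w|^2/2$. So \eqref{diff} with $Z=\eta Y$ gives $2b(w,\eta Y)=(\lambda+\lambda')(|Y|^2)$. By \eqref{comm},
\[
q(Y)+q'(Y)=2b(Y)-2b(w,\eta Y)\le C\rho\|Y\|_k .
\]
As $q'(Y)\ge-\delta\|Y\|_k^2$, it follows that
\[
q(Y)+\delta\|Y\|_k^2\le3\delta\|Y\|_k^2+C\rho^2 .
\]
The quadratic form $q+\delta\|\cdot\|_k^2$ is nonnegative and is bounded by $c\|\cdot\|_k^2$. Applying the Cauchy--Schwarz inequality to it, we obtain
\begin{equation}\label{CS}
|q(Y,Z)|\le\big(c\sqrt\delta\,\|Y\|_k+C\rho\big)\|Z\|_k
\end{equation}
for every $Z\in\A$ supported in $B_{5/2}$.

We use \eqref{CS} with $Z=\zeta gv$, where $g\in C_0^\infty(\R^n,\R)$. By \eqref{zeta} and Proposition~\ref{mult}(ii), $\|Z\|_k\le c\|g\|_k$. By \eqref{comm} and \eqref{diff}, up to an error of size at most $C\rho\|g\|_k$,
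\[
q(Y,Z)=\lambda'(\eta g)-\lambda(\eta g\,u\cdot v)-\lambda(\eta g\,w\cdot v)=(\lambda'-\lambda)(\eta g).
\]
Here we used $u\cdot v+w\cdot v=1$. Hence
\[
\|\eta(\lambda'-\lambda)\|_{-k}\le c\sqrt\delta\,\|Y\|_k+C\rho .
\]
Finally,
\[
D_h\nu=\eta(\lambda'-\lambda)+(D_h\eta)\lambda',\qquad\qquad D_hU=Y+(D_h\eta)(v-\bar u).
\]
The last terms of these identities have norm at most $C\rho$, in $\|\cdot\|_{-k}$ and $\|\cdot\|_k$ respectively. This proves \eqref{key}.

\textbf{Step 2: one more derivative of $\lambda$.} For $\varepsilon>0$ put
\[
m(\xi)=\frac{\langle\xi\rangle^2}{1+\varepsilon\langle\xi\rangle^2},\qquad X^2=\int m\,\langle\xi\rangle^{2k}|\hat U|^2,\qquad[g]^2=\|g\|_{k-1}^2+\varepsilon\|g\|_k^2=\int\frac{\langle\xi\rangle^{2k}}{m}|\hat g|^2 .
\]
Note that $X<\infty$, because $m\le1/\varepsilon$. Square \eqref{key}, take $h=\sqrt{2\varepsilon}\,e$, divide by $2\varepsilon$ and take expectations. On the Fourier side this produces the weight
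\[
\frac{\E\,|\exp(ih\cdot\xi)-1|^2}{2\varepsilon}=\frac{1-\exp(-\varepsilon|\xi|^2)}{\varepsilon},
\]
which lies between $m-\mu^2$ and $2m$. In view of \eqref{low}, we get
\[
\int m\,\langle\xi\rangle^{-2k}|\hat\nu|^2\le c\delta X^2+C\En .
\]
Equivalently, for all $g\in W^{k,2}(\R^n)$,
\begin{equation}\label{nu}
|\nu(g)|\le\big(c\sqrt\delta\,X+C\En^{1/2}\big)[g].
\end{equation}

\textbf{Step 3: one more derivative of $u$.} Let $Z\in C_0^\infty(\R^n,\R^{N+1})$. By \eqref{EL} and the second bound in \eqref{comm},
\[
|b(U,Z)-\nu(u\cdot\zeta Z)|\le C\En^{1/2}\|Z\|_{k-1}.
\]
By \eqref{zeta} and Proposition~\ref{mult}(ii) with $j=k-1$ and $j=k$, we have $[u\cdot\zeta Z]\le c[Z]$. So \eqref{nu} gives $|b(U,Z)|\le(c\sqrt\delta X+C\En^{1/2})[Z]$. By duality,
\[
\int m\,\langle\xi\rangle^{-2k}|\xi|^{4k}|\hat U|^2\le c\delta X^2+C\En .
\]
For $|\xi|\ge\mu$ we have $\langle\xi\rangle^2\le2|\xi|^2$, and the frequencies $|\xi|<\mu$ contribute at most $C\En$ to $X^2$. Consequently
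\[
X^2\le c\delta X^2+C\En .
\]
Since $c$ depends only on $k$, we can fix $\delta=\delta(k)$ with $c\delta\le1/2$. Then $X^2\le C\En$, and letting $\varepsilon\to0$ gives $\|U\|_{k+1}^2\le C\En$.
\end{proof}

From now on $N_k$ is an integer with $N_k\ge1/\tau_1$, and $u$ satisfies the hypotheses of Theorem~\ref{main}. By Proposition~\ref{stab} and scaling, Propositions~\ref{mult} and \ref{gain} apply on every ball contained in $\Omega$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By scaling, assume that $x=0$ and $r=1$. Proposition~\ref{mult}(i), applied to a cut-off function, gives $\int_{B_2}V^{2k}\le C$. Rescaled versions of this bound and a covering of $B_3$ give $\En\le C$. Now apply Proposition~\ref{gain}, and then \eqref{GN} with $l=k+1$.
\end{proof}

For part (ii) we need an $\varepsilon$-regularity statement. Put
\[
\Phi(x,r)=\sum_{j=1}^kr^{2j-n}\int_{B_r(x)}|\nabla^ju|^2 .
\]

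\begin{lemma}\label{epsreg}
There is $\varepsilon_0=\varepsilon_0(n,k)>0$ such that, if $B_r(x)\Subset\Omega$ and $\Phi(x,r)\le\varepsilon_0$, then $u$ is smooth in $B_{r/2}(x)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the form of the equation.} Expand the right side of \eqref{EL}, which equals
\[
\gamma_k^{-1}\,\E\int\partial^ku\cdot\partial^k\big((u\otimes u)Z\big).
\]
The only term with $k$ derivatives on $Z$ is $(u\cdot\partial^ku)(u\cdot\partial^kZ)$. Since $\partial^k|u|^2=0$, the factor $u\cdot\partial^ku$ is a combination of the products $\partial^iu\cdot\partial^{k-i}u$ with $0<i<k$. We may therefore integrate this term by parts once. The result is
\begin{equation}\label{divform}
(-\Delta)^ku=\sum_{a=0}^{k-1}\nabla^a\cdot F_a,\qquad\qquad|F_a|\le CV^{2k-a},
\end{equation}
where $F_a$ is a polynomial in $u,\nabla u,\dots,\nabla^ku$.

Let $G$ be the fundamental solution of $(-\Delta)^k$, a multiple of $|x|^{2k-n}$. For a ball $B\Subset\Omega$ put
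\[
z_B=\sum_a\nabla^aG*(1_BF_a).
\]
Then $u-z_B$ is polyharmonic in $B$.

\textbf{Step 2: decay.} Suppose that $B_1\Subset\Omega$ and $\Phi:=\Phi(0,1)\le1$. Let $\bar u$ be the mean of $u$ on $B_1$. By \eqref{GN} applied to $u-\bar u$, we have $\int_{B_1}V^{2k}\le C\Phi$. Thus $z=z_{B_1}$ satisfies
\[
\|z\|_{L^1(B_1)}\le C\Phi^{(k+1)/2k}.
\]
The polyharmonic function $p=u-\bar u-z$ has $L^1(B_1)$ norm at most $C\Phi^{1/2}$, so $\|p\|_{C^{k+1}(B_{1/4})}\le C\Phi^{1/2}$. By Proposition~\ref{gain}, it follows that $\|z\|_{W^{k+1,2}(B_{1/4})}\le C\Phi^{1/2}$. Interpolating between the two bounds for $z$, we get for every $t>0$
\[
\|z\|_{W^{k,2}(B_{1/4})}^2\le\big(t+C_t\Phi^{1/k}\big)\Phi .
\]
Hence, for $\theta<1/4$,
\[
\Phi(0,\theta)\le\big(C\theta^2+C\theta^{-n}(t+C_t\Phi^{1/k})\big)\Phi .
\]
Choosing in turn $\theta$, $t$ and $\varepsilon_1$ small, we find that $\Phi(0,1)\le\varepsilon_1$ implies $\Phi(0,\theta)\le\theta\,\Phi(0,1)$.

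Let $\varepsilon_0=2^{-n}\varepsilon_1$, and normalize the ball in the statement to be $B_1$. Then $\Phi(y,1/2)\le\varepsilon_1$ for all $y\in B_{1/2}$. Iterating the decay estimate and using \eqref{GN}, we obtain
\begin{equation}\label{morrey}
\rho^{-n}\int_{B_\rho(y)}V^{2k}\le C\rho^{1-2k}\qquad(y\in B_{1/2},\ \rho\le1/2).
\end{equation}

\textbf{Step 3: smoothness.} We use Hedberg's method \cite{He}. Let $B\subset B_{1/2}$ be a ball, let $g=1_BV^{2k}$, and let $Mg$ be the maximal function of $g$. For $1\le j\le k$ and almost every $y\in B$, \eqref{divform} and \eqref{morrey} give
\[
|\nabla^jz_B(y)|\le C\sum_{l=k+1}^{2k}\int_0^2\rho^{\,l-j}\min\big\{Mg(y),\,\rho^{1-2k}\big\}^{l/2k}\,\frac{d\rho}\rho .
\]
Put $\kappa=1-1/(4k^2)$. We bound the power of the minimum by $Mg(y)^{\kappa j/2k}\rho^{(1-2k)(l-\kappa j)/2k}$. The total exponent of $\rho$ is then
\[
\frac{l-\kappa j}{2k}-(1-\kappa)j\ \ge\ \frac1{2k}-\frac1{4k}>0,
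\]
so the integral converges. Since $u-z_B$ is smooth in $B$, on each compact subset of $B$ the function $V^{2k}$ is bounded by a multiple of $1+(Mg)^\kappa$.

By the maximal theorem, if $V^{2k}\in L^p_\loc(B_{1/2})$ with $p>1$, then $V^{2k}\in L^{p/\kappa}_\loc(B_{1/2})$. Theorem~\ref{main}(i) allows us to start with $p=1+1/k$. Thus $V\in L^p_\loc(B_{1/2})$ for every finite $p$. Now \eqref{divform} gives $u\in W^{k+1,p}_\loc$ for every finite $p$, and hence $u\in C^{k,\alpha}_\loc$. Since $a\le k-1$ in \eqref{divform}, Schauder estimates gain one derivative at each further step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Put $s=n-2k-2$ and $\Sigma=\Sing(u)$. Let $y\in\Sigma$ and $B_{4\rho}(y)\subset\Omega$. By Lemma~\ref{epsreg}, H\"older's inequality and part (i),
\begin{equation}\label{dens}
\int_{B_\rho(y)}V^{2k}\ge C^{-1}\rho^{s+2},\qquad\qquad C^{-1}\rho^s\le\int_{B_\rho(y)}V^{2k+2}\le C\rho^s .
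\end{equation}
If $s\le0$, this is impossible as $\rho\to0$, so $\Sigma$ is empty. Assume that $s>0$.

Fix $x\in\Sigma$ and rescale so that $B_{100}(x)\subset\Omega$. Let $d$ denote the distance to $\Sigma$. Let $y\in\Sigma\cap B_1(x)$, $\rho\le1$ and $\beta\le1/4$. By \eqref{dens}, a $2\beta\rho$-separated subset of $\Sigma\cap B_{2\rho}(y)$ has at most $C\beta^{-s}$ points. So the set $B_\rho(y)\cap\{d<\beta\rho\}$ has measure at most $C\beta^{2k+2}\rho^n$. By H\"older's inequality, the integral of $V^{2k}$ over this set is at most $C\beta^2\rho^{s+2}$.

Fix $\beta=\beta(n,k)$ so that this is at most half of the first lower bound in \eqref{dens}. A further application of H\"older's inequality gives
\begin{equation}\label{away}
\int_{B_\rho(y)\cap\{\beta\rho\le d<\rho\}}V^{2k+2}\ge C^{-1}\rho^s .
\end{equation}
Let $n_j$ be the cardinality of a maximal $2\beta^j$-separated subset of $\Sigma\cap B_1(x)$. The sets $\{\beta^{j+1}\le d<\beta^j\}$ are pairwise disjoint, so \eqref{away} implies
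\[
\sum_{j\ge1}n_j\beta^{js}\le C\int_{B_2(x)}V^{2k+2}\le C .
\]
Hence there is $J=J(n,k)$ such that $n_j(3\beta^j)^s\le1/2$ for some $j\in\{1,\dots,J\}$. Choose $\sigma\in(0,1)$ with $\beta^{-J\sigma}\le3/2$.

We have covered $\Sigma\cap B_1(x)$ by balls centred on $\Sigma$, of radius $3\beta^j\le3/4$, such that the sum of the $(s-\sigma)$-th powers of the radii is at most $3/4$. The hundredfold dilates of these balls lie in $\Omega$, so the construction can be repeated in each of them. Iterating, we conclude that $\mathcal H^{s-\sigma}(\Sigma\cap B_1(x))=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corstat}]
(i) Let $X\in C_0^\infty(\Omega,\R^n)$. Since $u\in W^{k+1,2}_\loc$, the derivative of $E_k(u\circ({\rm id}+tX))$ at $t=0$ is $2b(u,X\cdot\nabla u)$. By Proposition~\ref{mult}(ii) and a partition of unity, \eqref{EL} extends to all compactly supported $Z\in W^{k,2}$. The field $Z=X\cdot\nabla u$ is orthogonal to $u$, so the derivative vanishes.

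(ii) Theorem~\ref{main}(i) and Rellich's theorem give a subsequence which converges in $W^{k,2}_\loc$. The maps are uniformly bounded, so the first and second variations $2b(u,PZ)$ and $2q(PZ)$ pass to the limit.

Finally, by mollification a stable map satisfies $q(Z)\ge0$ for every $Z\in\A$ orthogonal to $u$. For $k=1$ this is the notion of stability used in \cite{Li}, and the last assertion follows from (i).
\end{proof}

\begin{remark}
For $N\ge N_k$, the regularity $u\in W^{k+1,2}_\loc$ and Theorem~\ref{main}(ii) also hold for extrinsic $k$-harmonic maps of finite Morse index. We argue as is done for $k=1$ in \cite{KS}. Variations with disjoint supports are orthogonal for $q$, so $u$ is stable on a punctured ball about each point. Since $n>2k$, there are uniformly bounded functions which equal $1$ near the centre and tend to $0$ in $W^{k,2}$. Hence $u$ is stable on the whole ball.
\end{remark}

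\begin{proof}[Proof of Proposition~\ref{spiral}]
Write $u=|x'|^{i\omega}$. Away from $\{x'=0\}$,
\[
(-\Delta)^ku=p(\omega)\,|x'|^{-2k}u,\qquad\qquad p(\omega)=\prod_{j=0}^{k-1}(2j-i\omega)(2j+5+i\omega).
\]
With $f(t)=\arctan(\omega/t)$, a continuous determination of the argument for $\omega>0$ is
\[
-\arg p(\omega)=\frac\pi2+\sum_{j=1}^{k-1}\big(f(2j)-f(2j+3)\big)-f(2k+3).
\]
This tends to $\pi/2$ as $\omega\to0$. Since $f$ is convex, $2f(2j+3)\le f(2j+2)+f(2j+4)$. Since $f$ is also decreasing, summation gives
\[
-\arg p(\omega)\ge\frac\pi2+f(2)+\frac12f(4)-\frac52f(2k).
\]
For $\omega=8$ and $k\ge33$ the right side exceeds $\pi/2+1.879-10/k>\pi$. So $p(\omega)$ is real and negative for some $\omega\in(0,8)$.

For this $\omega$ we have $u\in W^{k,2}_\loc$. Cutting off near $\{x'=0\}$, which has codimension greater than $2k$, shows that
\[
b(u,Z)=p(\omega)\int|x'|^{-2k}\,u\cdot Z\qquad(Z\in\A).
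\]
Let $v$ be a competitor with values in $\s^N$, and put $w=v-u\in\A$. Then $2u\cdot w=-|w|^2$, and
\[
E_k(v)-E_k(u)=b(w)+2b(u,w)=b(w)-p(\omega)\int|x'|^{-2k}|w|^2\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{interp}]
Let $R$ be any number greater than $\int V_e^{2k-1}|\varphi\,\partial\varphi|$, and put
\[
I_j=R+\int|\partial^ju|^{2k/j}\varphi^2\quad(1\le j\le k),\qquad\qquad I_0=1 .
\]
Let $1\le j<k$ and $p=2k/j>2$. Integrating by parts along lines parallel to $e$, we get
\begin{align*}
\int|\partial^ju|^p\varphi^2&=-\int\partial^{j-1}u\cdot\partial\big(|\partial^ju|^{p-2}\,\partial^ju\,\varphi^2\big)\\
&\le(p-1)\int|\partial^{j-1}u|\,|\partial^ju|^{p-2}\,|\partial^{j+1}u|\,\varphi^2+2R .
\end{align*}
Apply H\"older's inequality, using $|u|=1$ when $j=1$. This gives
\[
I_j\le c\,I_{j-1}^{(j-1)/2k}\,I_j^{1-j/k}\,I_{j+1}^{(j+1)/2k}.
\]
The terms involving $R$ have been absorbed, which is possible because the three exponents add up to $1$.

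Thus the positive numbers $J_j=I_j^{\,j}$ satisfy $J_0=1$ and $J_j^2\le cJ_{j-1}J_{j+1}$. It follows that $J_j\le cJ_k^{j/k}$, that is, $I_j\le cI_k$. Since $\int V_e^{2k}\varphi^2\le\sum_{j=1}^kI_j$, the lemma is proved.
\end{proof}

\end{document}
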